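\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wide}{\mathrm{wide}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\numberwithin{equation}{section}

\title{Sharp angle bounds for veering triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K32, 57Q15}

\begin{document}

\maketitle

\begin{abstract}
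Futer and Gu\'eritaud proved that a veering triangulation whose fans have length at most $d$ carries an angle structure with all angles at least $\pi/(12d^2)$. We show that the optimal constant in this bound is $\pi/2$. For each $d \geq 3$, an explicit formula gives angles at least $\pi/(2d^2-6d+6)$, while an explicit layered triangulation forces an angle at most $\pi/(2d^2-7d+9)$. The constant $\pi/2$ is also optimal for the corresponding bound in terms of edge degrees.
\end{abstract}

\section{Introduction}

Let $M$ be the interior of a compact, connected, oriented $3$--manifold $\overline{M}$ bounded by one or more tori, and let $\tau$ be an ideal triangulation of $M$.

\begin{define}\label{def:angles}
A \emph{generalized angle structure} $(\theta)$ on $\tau$ attaches a real number $\theta_i$ to each pair of opposite edges in each tetrahedron. The three angles of a tetrahedron must add up to $\pi$, and the angles around an edge of $\tau$ must add up to $2\pi$. The structure is \emph{positive} if every $\theta_i>0$, and \emph{taut} if every $\theta_i \in \{0,\pi\}$.
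\end{define}

By work of Casson and Lackenby \cite{lackenby}, a positive angle structure forces $M$ to be hyperbolic. This paper asks how large the smallest angle can be made, for the following class of triangulations introduced by Agol \cite{agol}. We take as our definition the characterization in \cite[Proposition 1.4]{hrst}.

\begin{define}\label{def:veering}
A triangulation with a taut angle structure is \emph{veering} if its edges can be colored red and blue so that each tetrahedron, with its orientation, is a thickened square of the following kind. The two diagonals carry the angle $\pi$, with the rising diagonal in front. The horizontal sides are red and the vertical sides are blue.
\end{define}

We call the angle on the diagonals \emph{wide} and the angles on the sides \emph{thin}, whatever values they later receive. Around each edge there are two wide angles, which separate the thin angles into two nonempty sequences called \emph{fans}. Let $d_{\max}$ be the greatest length of a fan and $e_{\max}$ the greatest degree of an edge, so that $e_{\max} \geq d_{\max}+3$.

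Hodgson, Rubinstein, Segerman, and Tillmann \cite{hrst} used linear programming duality to show that veering triangulations have positive angle structures. Futer and Gu\'eritaud then gave a construction with an effective bound.

\begin{theorem}[Theorem 1.4 of \cite{fg}]\label{thm:fg}
Every veering triangulation has a positive angle structure with
$\theta_i \geq \pi/(12\, d_{\max}^2) \geq \pi/(12\,(e_{\max}-3)^2)$ for all $i$.
\end{theorem}

They expected the constant $\pi/12$ not to be sharp, and observed that punctured torus bundles prevent it from exceeding $4\pi$ \cite[Remark 5.2]{fg}. We know of no later improvement at either end of this range. The next two theorems show that the correct constant is $\pi/2$.

\begin{theorem}\label{thm:lower}
Let $d \geq 3$, and let $\tau$ be a veering triangulation with $d_{\max} \leq d$. Then $\tau$ has a positive angle structure whose angles satisfy
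$$\theta_i \: \geq \: \frac{\pi}{2d^2-6d+6}.$$
In particular, every veering triangulation has a positive angle structure with
\begin{equation}\label{eq:main}
\theta_i \: > \: \frac{\pi}{2\, d_{\max}^2} \: \geq \: \frac{\pi}{2\,(e_{\max}-3)^2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:upper}
For every $d \geq 3$ there is a layered veering triangulation $\tau_d$ of a one-cusped manifold, with $d_{\max}=d$ and $e_{\max} \leq d+5$, on which every positive angle structure has an angle
$$\theta_i \: \leq \: \frac{\pi}{2d^2-7d+9}.$$
Hence neither bound in \eqref{eq:main} holds with a constant larger than $\pi/2$.
\end{theorem}

Let $\mu(d)$ be the largest lower bound on the angles that can be achieved on all veering triangulations with $d_{\max} \leq d$. Together, the two theorems say that
$$2d^2-7d+9 \: \leq \: \frac{\pi}{\mu(d)} \: \leq \: 2d^2-6d+6 \qquad (d \geq 3).$$
Thus $d^2\mu(d) \to \pi/2$, and $\mu(3)=\pi/6$ exactly. For $d \geq 4$ we do not determine the exact value of $\mu(d)$. The two bounds differ by $d-3$, and their ratio never exceeds $13/12$.

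Like the structure of Theorem \ref{thm:fg}, ours has zero angular holonomy and comes from deformations along null-homotopic curves in the cusps. The new ingredient is the choice of coefficients. We arrange the edges of each color in a grid with some cells missing. The hardest angles to make positive are then mixed second differences of the coefficients, a two-dimensional form of the concavity condition in \cite{gueritaud}. Where Futer and Gu\'eritaud weight their deformations by distances along fans, we count rectangles in the grid. The count is extremal at the corners of a $(d-2)\times(d-2)$ square. The triangulation $\tau_d$ contains one such square of each color, with their extremal corners on a single tetrahedron.

\subsection{Organization}
Section \ref{sec:observations} builds the two grids, and Section \ref{sec:deformations} recalls how weights on edges deform the taut structure. In Section \ref{sec:rectangles} we count rectangles, and in Section \ref{sec:lower} we deduce Theorem \ref{thm:lower}. Section \ref{sec:upper} constructs $\tau_d$ and proves Theorem \ref{thm:upper}. Throughout, we write
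$$n = d-2 \geq 1.$$

\section{Observations from the edges}\label{sec:observations}

A tetrahedron is a \emph{hinge} if its diagonals have different colors. Otherwise it is a red or blue \emph{non-hinge}, according to the color of its diagonals. The following facts are Observations 2.6 and 2.7 of \cite{fg}.

\begin{observation}\label{obs:fans}
In a fan of length at least $2$, the first and last tetrahedra are hinges and the others are not. Such fans always exist, so $d_{\max} \geq 2$.
\end{observation}

For the rest of this section, assume that $\tau$ is \emph{transverse--taut}. That is, the faces are co-oriented so that each tetrahedron has two upper faces meeting along one diagonal, and two lower faces meeting along the other. We draw the upper diagonal as the rising one. Each edge $e$ is the lower diagonal of exactly one tetrahedron $\Delta^+(e)$, and the upper diagonal of exactly one tetrahedron $\Delta^-(e)$.

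\begin{observation}\label{obs:faces}
Every face has exactly two edges of the same color. One of them is the upper diagonal of the tetrahedron below the face, and the other is the lower diagonal of the tetrahedron above it. Indeed, seen from above, the counterclockwise order of the edges is (diagonal, red, blue) in an upper face and (diagonal, blue, red) in a lower face.
\end{observation}

\begin{define}\label{def:grid}
A \emph{grid} is a finite set $V$ with two permutations $E,N$ and a chosen collection of \emph{cells}. Each cell is a quadruple $(v,Ev,Nv,ENv)$ with $ENv=NEv$. Its entries are called its southwest, southeast, northwest, and northeast corners. We write $W=E^{-1}$ and $S=N^{-1}$.

For $p,q \geq 1$, a \emph{$p \times q$ rectangle} is a map $\{0,\dots,p\}\times\{0,\dots,q\} \to V$ that sends the corners of each unit square to the corresponding corners of a cell. It has width $p$ and height $q$. The grid is \emph{$n$--bounded} if every rectangle has width and height at most $n$.
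\end{define}

Rectangles need not be injective. Since $E$ and $N$ are bijections, a rectangle is determined by its size and any one of its corners.

Now let $V$ be the set of directed red edges of $\tau$. In a tetrahedron, each endpoint of a diagonal lies on exactly one red side. For $v \in V$, let $Ev$ be the red side of $\Delta^+(v)$ directed so as to have the same tail as $v$, and $Sv$ the red side with the same head as $v$. Define $Wv$ (same tail) and $Nv$ (same head) likewise using $\Delta^-(v)$. Here incidences are read in the tetrahedron before any identifications. Observation \ref{obs:faces}, applied to the two lower faces of $\Delta^+(v)$, gives $WEv=v=NSv$. So $E$ and $N$ are permutations with inverses $W$ and $S$.

Suppose that $\Delta^+(v)$ is a non-hinge. Name its vertices so that $v=xy$, $Ev=xy'$, and $Sv=x'y$. Its upper diagonal $v'=x'y'$ is red, with $Wv'=Sv$ and $Nv'=Ev$. We therefore declare
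$$(Sv,\ v',\ v,\ Ev)$$
to be a cell. These cells define the \emph{red grid}. In each cell, the southwest and northeast corners are the red sides of a red non-hinge, and the other two corners are its diagonals. The \emph{blue grid} is defined in the same way.

\begin{lemma}\label{lem:bounded}
If $d_{\max} \leq n+2$, then the red and blue grids are $n$--bounded.
\end{lemma}

\begin{proof}
A $k \times 1$ rectangle in the red grid gives red non-hinges $\Delta^+(v), \Delta^+(Ev), \dots,$ $\Delta^+(E^{k-1}v)$. In the notation above, the upper face $xx'y'$ of $\Delta^+(v)$ has red edges $v'$ and $Ev$. By Observation \ref{obs:faces}, the tetrahedron above this face is $\Delta^+(Ev)$. In both tetrahedra, $xx'$ is the blue side at the tail of the lower diagonal. By induction, the $k$ non-hinges are consecutive in a fan of $xx'$. If $k \geq 2$, this fan also contains two hinges, so $k \leq n$. For a $1 \times k$ rectangle, use heads instead of tails. The blue grid is treated identically.
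\end{proof}

\begin{observation}\label{obs:symmetry}
Reversing the directions of all edges exchanges $E$ with $S$ and $W$ with $N$. Reversing the co-orientation exchanges $E$ with $W$ and $N$ with $S$. Both operations take cells to cells, and both exchange southwest corners with northeast corners.
\end{observation}

This arrangement of the non-hinges is closely related to the shearing decomposition of Schleimer and Segerman \cite{ss}, although we will not use their results.

\section{Edge deformations}\label{sec:deformations}

Let $\tau$ be any veering triangulation, and $u$ a real function on its edges. Put $\hat u=u$ on red edges and $\hat u=-u$ on blue edges. To a tetrahedron with diagonals $e,e'$, red sides $r,r'$, and blue sides $b,b'$, assign the angles
\begin{equation}\label{eq:angles}
\begin{aligned}
\theta_{\wide} &= \pi-u(r)-u(r')-u(b)-u(b'),\\
\theta_{\red} &= u(b)+u(b')+\hat u(e)+\hat u(e'),\\
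\theta_{\blue} &= u(r)+u(r')-\hat u(e)-\hat u(e')
\end{aligned}
\end{equation}
on the diagonals, the red sides, and the blue sides respectively. Call this assignment $(\theta^u)$.

Futer and Gu\'eritaud associate a \emph{leading--trailing deformation} $D^\gamma$ to each oriented normal curve $\gamma \subset \bdy\overline M$. Adding a multiple of $D^\gamma$ to a generalized angle structure gives another one \cite[Lemma 3.2]{fg}. Write $D^e$ for the deformation along the clockwise loop around an end of the edge $e$. The computation in the proof of \cite[Lemma 4.1]{fg} shows that $(\theta^u)$ is obtained from the taut structure by adding $-\sum_e \hat u(e) D^e$. In particular, $(\theta^u)$ is a generalized angle structure.

For Theorem \ref{thm:upper} we must know which structures arise in this way. The \emph{angular holonomy} $h_\theta$ assigns to an essential simple normal curve in $\bdy \overline M$ the sum of the angles that it cuts off on its left, minus the sum on its right. We use three known facts.
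\begin{enumerate}
\item $h_\theta$ defines a class in $H^1(\bdy\overline M;\RR)$, which vanishes for the veering taut structure \cite[Proposition 6.2 and Lemma 6.5]{fg}.
\item $h_{\theta+tD^\gamma}(\delta)=h_\theta(\delta)+2t\,\iota(\gamma,\delta)$, where $\iota$ is the algebraic intersection number \cite[Lemma 6.6]{fg}.
\item If simple normal curves $\gamma_j$ form a basis of $H_1(\bdy \overline M)$, then the $D^e$ and the $D^{\gamma_j}$ span the tangent space to the affine space of generalized angle structures \cite[Section 4]{survey}.
\end{enumerate}

\begin{lemma}\label{lem:holonomy}
A generalized angle structure has the form $(\theta^u)$ if and only if its angular holonomy is zero.
\end{lemma}

\begin{proof}
By (3), any generalized angle structure can be written as $(\theta^u)+\sum t_j D^{\gamma_j}$. By (1) and (2), its holonomy is $2\iota(\sum t_j\gamma_j, \cdot\,)$. As $\iota$ is nondegenerate, this vanishes exactly when all $t_j=0$.
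\end{proof}

\section{Counting rectangles}\label{sec:rectangles}

Fix an $n$--bounded grid $V$. A rectangle \emph{extends west} if it is obtained from another rectangle by deleting the westernmost column of cells, and similarly for the other directions. For $v \in V$, let
\begin{itemize}
\item $\cP(v)$ be the set of rectangles with southwest corner $v$, and $\alpha(v)$ the number of them that extend neither west nor south;
\item $\cQ(v)$ be the set of rectangles with northeast corner $v$, and $\beta(v)$ the number of them that extend neither east nor north.
\end{itemize}
Define
\begin{equation}\label{eq:U}
U(v) = |\cP(v)|+|\cQ(v)|-\min\{\alpha(v),\beta(v)\}.
\end{equation}
This definition is unchanged by a half-turn of the compass, and by the reflections in its two diagonals.

\begin{proposition}\label{prop:U}
The function $U \colon V \to \ZZ$ has the following properties.
\begin{enumerate}
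\item\label{range} $0 \leq U(v) \leq n^2$ for all $v$.
\item\label{cell} $U(v)+U(ENv)-U(Ev)-U(Nv) \geq 2$ for every cell $(v,Ev,Nv,ENv)$.
\item\label{hinge} For all $v$, both $U(Ev)+U(Sv)$ and $U(Wv)+U(Nv)$ are at least $U(v)-(2n-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\alpha \leq |\cP|$ and $\beta \leq |\cQ|$, we have
\begin{equation}\label{eq:max}
U(v) \geq \max\{|\cP(v)|,|\cQ(v)|\} \geq 0.
\end{equation}

For the upper bound in \eqref{range}, suppose that a $p\times q$ rectangle in $\cQ(v)$ extends north or east. We claim that $\cP(v)$ has no rectangle of size $(n+1-p)\times(n+1-q)$. Suppose that it has one. If the first rectangle extends north, the added row and the bottom row of the second rectangle join along $(v,Nv)$ to form a rectangle of width $n+1$. If it extends east, the added column and the first column of the second rectangle join along $(v,Ev)$ to form a rectangle of height $n+1$. Both are impossible, which proves the claim.

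Thus the $|\cQ(v)|-\beta(v)$ extendable rectangles rule out that many of the $n^2$ possible sizes for members of $\cP(v)$. This gives $|\cP(v)|+|\cQ(v)|-\beta(v) \leq n^2$. By a half-turn, the same holds with $\alpha$ in place of $\beta$, and \eqref{range} follows.

Next, consider a cell with southwest corner $v$ and northeast corner $z=ENv$. Among the rectangles in $\cP(z)$, say that $s$ extend south, $w$ extend west, and $t$ do both. Let $i$ be the number of rectangles of height $1$ in $\cP(Ev)$, and $j$ the number of width $1$ in $\cP(Nv)$. Deleting a bottom row or a first column gives
$$|\cP(Ev)|=i+s, \qquad |\cP(Nv)|=j+w.$$
The set $\cP(v)$ consists of the cell itself, $i$ longer rectangles of height $1$, $j$ taller rectangles of width $1$, and the rectangles with both dimensions at least $2$. There are $t$ of the last kind. Indeed, if a member of $\cP(z)$ extends both south and west, then the given cell fills the corner between the two extensions. Hence $|\cP(v)|=1+i+j+t$, and
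\begin{align*}
|\cP(v)|+|\cP(z)|-|\cP(Ev)|-|\cP(Nv)| &= 1+|\cP(z)|-s-w+t \\
&= 1+\alpha(z).
\end{align*}
By a half-turn, the same expression for $\cQ$ equals $1+\beta(v)$. The last term in \eqref{eq:U} subtracts at most $\alpha(z)$ at $z$ and at most $\beta(v)$ at $v$. At $Ev$ and $Nv$, it can only increase the left side of \eqref{cell}. This proves \eqref{cell}.

Finally, take any $v$. Let $k \leq n$ be the number of rectangles of width $1$ in $\cP(v)$, and $l \leq n$ the number of height $1$ in $\cQ(v)$. Deleting a first column or a top row gives
$$|\cP(v)| \leq k+|\cP(Ev)|, \qquad |\cQ(v)| \leq l+|\cQ(Sv)|.$$
By \eqref{eq:max},
$$U(v) \leq U(Ev)+U(Sv)+k+l-\min\{\alpha(v),\beta(v)\}.$$
This gives the first inequality of \eqref{hinge} unless $k=l=n$. In that case, the $1\times n$ rectangle in $\cP(v)$ cannot extend south. It cannot extend west either, because the added column would sit on top of the cell with northeast corner $v$, giving height $n+1$. So $\alpha(v) \geq 1$. Symmetrically, the $n \times 1$ rectangle in $\cQ(v)$ shows that $\beta(v) \geq 1$, and the inequality holds in this case too. The second inequality of \eqref{hinge} follows by exchanging $E$ with $N$.
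\end{proof}

\section{A lower bound on the smallest angle}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose first that $\tau$ is transverse--taut. By Lemma \ref{lem:bounded}, formula \eqref{eq:U} defines $U$ on all directed edges, red or blue. By Observation \ref{obs:symmetry}, its value depends neither on the direction of the edge nor on the choice of co-orientation. Set
$$m=\frac{\pi}{2n^2+2n+2}=\frac{\pi}{2d^2-6d+6}, \qquad u=\frac m2\left(U+n+\frac12\right).$$
We check that every angle of $(\theta^u)$ is at least $m$, using the notation of \eqref{eq:angles}.

By Proposition \ref{prop:U}\eqref{range}, the wide angle satisfies
$$\theta_{\wide} \geq \pi-2m\left(n^2+n+\tfrac12\right)=m.$$
For the blue angle there are three cases. If both diagonals are red, the tetrahedron is a cell of the red grid, and Proposition \ref{prop:U}\eqref{cell} gives
$$\theta_{\blue}=\frac m2\bigl(U(r)+U(r')-U(e)-U(e')\bigr) \geq m.$$
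If $e$ is red and $e'$ is blue, then $\{r,r'\}$ is $\{Ee,Se\}$ or $\{We,Ne\}$, according as $e$ is the lower or upper diagonal. Proposition \ref{prop:U}\eqref{hinge} and $U(e') \geq 0$ give
$$\theta_{\blue}=\frac m2\bigl(U(r)+U(r')-U(e)+U(e')+2n+1\bigr) \geq m.$$
If both diagonals are blue, then $\theta_{\blue}$ is a sum of four values of $u$, hence at least $(2n+1)m$. The red angle is handled by exchanging the colors.

If $\tau$ is not transverse--taut, it has a transverse--taut double cover \cite[Lemma 5.4]{fg}, with the same fan lengths. The deck transformation preserves colors and reverses the co-orientation, so it preserves $U$. Hence $u$ and $(\theta^u)$ descend to $\tau$.

To obtain \eqref{eq:main}, take $d=\max\{d_{\max},3\}$ and recall that $d_{\max} \geq 2$.
\end{proof}

\begin{remark}
For a given $d$, this angle structure involves no choices, so it is preserved by every symmetry of the veering triangulation. Its angles are integer multiples of $m/2$, and its holonomy is zero by Lemma \ref{lem:holonomy}.
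\end{remark}

\section{Triangulations with small angles}\label{sec:upper}

In this section we build a triangulation in which $2n^2+n+3$ particular angles add up to $\pi$ whenever the holonomy is zero. A symmetry will then remove the assumption on the holonomy.

\subsection{Moves on square-tiled surfaces}
A \emph{square-tiled surface} is given by a finite set of labeled squares and two permutations $R,T$. The right side of $Z$ is glued to the left side of $R(Z)$, the top of $Z$ is glued to the bottom of $T(Z)$, and the vertices are removed. The cycles of $R$ are \emph{rows}, and those of $T$ are \emph{columns}. Horizontal sides are red and vertical sides are blue. We use the following two moves, which are the staircase moves of Delecroix and Ulcigrai \cite{du}.

In a \emph{row move}, cut all the squares of one row along their rising diagonals. Form a new square $Z$ from the lower half of the old $Z$ and the upper half of the old $R(Z)$; these two old squares are its \emph{parents}. The new $Z$ keeps its bottom side. Its left side is the rising diagonal of the old $Z$, and its falling diagonal is the right side of the old $Z$. The effect on the permutations is
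$$T(Z) \text{ is replaced by } T(R(Z)), \quad \text{for $Z$ in the row}.$$

A \emph{column move} is the same with horizontal and vertical exchanged. The new $Z$ has parents $Z$ and $T(Z)$, and keeps its left side. Its bottom is the rising diagonal of the old $Z$, and its falling diagonal is the top of the old $Z$. Now
$$R(Z) \text{ is replaced by } R(T(Z)), \quad \text{for $Z$ in the column}.$$

Consider a periodic, bi-infinite sequence of moves. Assume that each period contains a stretch in which every label takes part in moves of both types. Each square is created with its falling diagonal and later destroyed along its rising diagonal, so we regard it as a tetrahedron performing this diagonal exchange. By the assumption, every edge is exchanged after a bounded time. The tetrahedra therefore form a layered triangulation of a mapping torus, and it is veering by Definition \ref{def:veering}.

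The lower diagonal of a square is blue if the square is created by a row move, and red if it is created by a column move. The same rule gives the color of the upper diagonal from the destroying move. So a square is a hinge exactly when these two moves have different types. Two squares share a face exactly when one is a parent of the other.

\subsection{The construction}
Let $\Sigma$ be the surface with squares $A_i,B_i,X_i,Y_i$, for $1 \leq i \leq n$, and one more square $B_{n+1}$. It has a row $(A_1,\dots,A_n,B_{n+1})$ and a column $(B_1,\dots,B_n,B_{n+1})$. The remaining gluings are, for $1 \leq i \leq n$,
\begin{align*}
T(A_i)&=X_{n+1-i}, & T(X_i)&=A_i, & R(X_i)&=X_i,\\
R(B_i)&=Y_{n+1-i}, & R(Y_i)&=B_i, & T(Y_i)&=Y_i.
\end{align*}
Perform the following \emph{forward sequence} of moves, and call the resulting surface $\Sigma'$.
\begin{enumerate}
\item[(I)] Move each row $(X_i)$. This leaves $R$ and $T$ unchanged.
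\item[(II)] For $k=n,n-1,\dots,1$, perform \emph{round $k$}: move the row containing $A_1$, then the column containing $B_1$.
\item[(III)] Move the row containing $A_1$.
\item[(IV)] Move every column not containing $B_1$.
\item[(V)] Move every row not containing $B_1$.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
For $k<n$, the row moved in round $k$ is
$$(A_1,\dots,A_k,A_{k+1},Y_{k+1},B_{k+1}).$$
For $k \leq n$, the column moved in round $k$ is
$$(B_1,\dots,B_k,B_{k+1},X_k,A_k).$$
The row moved in {\rm (III)} is $(A_1,Y_1,B_1)$. After {\rm (III)}, the columns are $(B_1)$ and $K_j=(A_j,Y_j,B_{j+1},X_j)$, for $1 \leq j \leq n$. After {\rm (IV)}, the rows are $(B_{n+1})$ and $(A_j,B_j)$, $(X_j,Y_j)$, for $1 \leq j \leq n$.
\end{lemma}

\begin{proof}
Use descending induction on $k$, with the added hypothesis that $T(A_i)=X_{k+1-i}$ and $R(B_i)=Y_{k+1-i}$ for $i \leq k$ at the start of round $k$. The row move of round $k$ sets
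$$T(A_i)=X_{k-i} \ \ (i<k), \qquad T(A_k)=B_1, \qquad T(B_{k+1})=X_k,$$
which produces the stated column. If $k<n$, it also sets $T(A_{k+1})=Y_{k+1}$ and $T(Y_{k+1})=B_{k+2}$, which closes up $K_{k+1}$. The column move then sets
$$R(B_i)=Y_{k-i} \ \ (i<k), \qquad R(B_k)=A_1, \qquad R(A_k)=Y_k,$$
which produces the next row. It also sets $R(B_{k+1})=X_k$ and $R(X_k)=A_{k+1}$, where $A_{n+1}$ is to be read as $B_{n+1}$.

Stage (III) sets $T(A_1)=Y_1$, $T(Y_1)=B_2$, and $T(B_1)=B_1$. In stage (IV), the move on $K_j$ sets $R(A_j)=B_j$, $R(Y_j)=X_j$, $R(B_{j+1})=A_{j+1}$, and $R(X_j)=Y_j$.
\end{proof}

Write $\mathsf h$ for a row move and $\mathsf v$ for a column move. By Lemma \ref{lem:cycles}, the labels take part in the following moves during the forward sequence:
\begin{equation}\label{eq:words}
\begin{aligned}
A_1&\colon\ \mathsf h^n\,\mathsf{vhv}, & \quad A_k&\colon\ \mathsf h^{n-k+1}\,\mathsf{vhvh} \quad (2 \leq k \leq n),\\
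B_1&\colon\ \mathsf v^n\,\mathsf h, & B_k&\colon\ \mathsf v^{n-k+1}\,\mathsf{hvvh} \quad (2 \leq k \leq n+1),\\
X_k&\colon\ \mathsf{hvvh}, & Y_k&\colon\ \mathsf{hvh} \quad (1 \leq k \leq n).
\end{aligned}
\end{equation}

The \emph{mirror image} of a surface $(R,T)$ is $(R^{-1},T)$, obtained by reflecting each square in its vertical axis. This exchanges rising and falling diagonals. Hence the mirror image of a move, run backward, is a move of the same type. The surface $\Sigma'$ equals its mirror image, because its rows have length at most $2$. The surface $\Sigma$ is identified with its mirror image by the involution that replaces $i$ by $n+1-i$ in $A_i,X_i,Y_i$, and fixes every $B_i$.

We can now close up the sequence. One period consists of
\begin{itemize}
\item the forward sequence, from $\Sigma$ to $\Sigma'$;
\item $n+1$ moves on the column $(B_1)$, which leave $R$ and $T$ unchanged;
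\item the mirror image of the forward sequence, run backward from $\Sigma'$ to $\Sigma$.
\end{itemize}
Every word in \eqref{eq:words} contains both letters, so this defines a layered veering triangulation $\tau_d$ of a mapping torus $M$. It has an involution $\Phi$ that exchanges the first and third parts of the period and reverses the second. This involution reverses both the orientation of the fiber and the direction of time. We write $\bar e=\Phi(e)$ for an edge $e$.

Three families of tetrahedra will matter.
\begin{itemize}
\item $\cD_A$ consists of the squares $A_1,\dots,A_k$ present at the start of round $k$, for all $k$, together with their images under $\Phi$. The squares of round $n$ are permuted by $\Phi$. So $\cD_A$ consists of $n+2\sum_{k<n}k=n^2$ blue non-hinges.
\item $\cD_B$ is defined in the same way from $B_1,\dots,B_k$. It consists of $n^2$ red non-hinges.
\item $\cF$ consists of the $n+2$ successive squares labeled $B_1$ before, between, and after the $n+1$ middle moves.
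\end{itemize}

\subsection{Fans and edge degrees}

\begin{lemma}\label{lem:degrees}
The triangulation $\tau_d$ has $d_{\max}=n+2$ and $e_{\max} \leq n+7$.
\end{lemma}

\begin{proof}
All squares of $\Sigma$ are non-hinges, as are all squares of $\Sigma'$ except $B_1$. Indeed, by symmetry they are created and destroyed by moves of the same type. The type of any other square in the forward sequence is read from two consecutive letters in \eqref{eq:words}.

\begin{claim}\label{claim:isolated}
If two non-hinges share a face, they lie in the same one of the families $\cD_A,\cD_B,\cF$.
\end{claim}

The middle moves involve only $\cF$, so by symmetry it suffices to examine the non-hinges created in the forward sequence. Those in $\cD_A$ or $\cD_B$ have both parents in the same family. The remaining ones are listed below, and all their parents are hinges.
\begin{itemize}
\item The squares $B_{k+1}$ and $X_k$ created by the column move of round $k$. Their parents are among $B_{k+1},X_k,A_k$, which were created by row moves.
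\item The square $A_1$ created in (IV). Its parents $A_1,Y_1$ were created by the row move (III).
\item The squares created by the row moves (V). Their parents were created by the column moves (IV).
\end{itemize}
This proves the claim.

By Observation \ref{obs:fans}, a fan of length greater than $3$ has all its non-hinges in one of the three families. By Observation \ref{obs:faces}, its edge has the color opposite to their diagonals.

The red sides of the tetrahedra in $\cD_A$ are the $2n$ horizontal sides of $A_1,\dots,A_n$ in $\Sigma$. The bottom of $A_i$ is a side of $n-i+1$ members of $\cD_A$ in the forward sequence, and of $i-1$ more in the mirror sequence. For the top of $A_i$, the counts are $i$ and $n-i$. So each of these edges has a fan of length at most $n+2$ through $\cD_A$. Its other fan contains a square $X_j$ of $\Sigma$. This is a non-hinge outside the three families, so that fan has length at most $3$. The same argument applies to $\cD_B$, with $Y_j$ in place of $X_j$.

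Finally, $\cF$ is a full fan, of length $n+2$, for each of the two vertical sides of $B_1$ in $\Sigma'$. The other fan of each of these edges contains the non-hinge $A_1$ of $\Sigma'$, and so has length at most $3$.

Thus every edge has one fan of length at most $n+2$ and one of length at most $3$. Its degree is at most $n+7$.
\end{proof}

\subsection{An identity among the angles}

\begin{lemma}\label{lem:identity}
Let $C$ be the tetrahedron given by the square $B_{n+1}$ of $\Sigma$. For every function $u$ on the edges of $\tau_d$, the angles of $(\theta^u)$ satisfy
\begin{equation}\label{eq:identity}
\theta_{\wide}(C)+\sum_{\cD_A}\theta_{\red}+\sum_{\cD_B}\theta_{\blue}+\sum_{\cF}\theta_{\blue}=\pi.
\end{equation}
\end{lemma}

\begin{proof}
Let $b^k_0,\dots,b^k_k$ be the vertical sides of $A_1,\dots,A_k$ at the start of round $k$, from left to right. Let $b^*=b^0_0$ be the rising diagonal of $A_1$ at the start of round $1$. The square $A_i$ of round $k$ has blue sides $b^k_{i-1},b^k_i$ and upper diagonal $b^{k-1}_{i-1}$. If $k<n$, its lower diagonal is $b^{k+1}_i$. For $k=n$, the lower diagonals are the $\Phi$--images of the upper ones. Put
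$$s_k=\sum_{i=0}^k u(b^k_i), \qquad t_k=\sum_{i=1}^{k-1}u(b^k_i),$$
and let $\bar s_k,\bar t_k$ be the corresponding sums over the image edges. Note that $t_1=\bar t_1=0$ and $\bar t_n=t_n$.

By \eqref{eq:angles}, the red angles of the members of $\cD_A$ in round $k<n$ add up to $s_k+t_k-s_{k-1}-t_{k+1}$. Their images contribute the same expression with bars. Round $n$ contributes $s_n+t_n-s_{n-1}-\bar s_{n-1}$. The total telescopes to $s_n-t_n-s_0-\bar s_0$, that is,
\begin{equation}\label{eq:DA}
\sum_{\cD_A}\theta_{\red}=u(b^n_0)+u(b^n_n)-u(b^*)-u(\bar b^*).
\end{equation}
Here $b^n_0$ and $b^n_n$ are the blue sides of $C$. The same computation applies to $\cD_B$, with the red sides of $C$ and the rising diagonal $r^*$ of $B_1$ at the start of round $1$. Adding the two results to $\theta_{\wide}(C)$ gives
\begin{equation}\label{eq:three}
\theta_{\wide}(C)+\sum_{\cD_A}\theta_{\red}+\sum_{\cD_B}\theta_{\blue}
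=\pi-u(b^*)-u(\bar b^*)-u(r^*)-u(\bar r^*).
\end{equation}

After round $1$, the edge $r^*$ is the bottom of $B_1$. The edge $b^*$ is the left side of $A_1$, which is also the right side of $B_1$. Stage (III) therefore creates the first square of $\cF$ with lower diagonal $b^*$ and with top and bottom both equal to $r^*$. By symmetry, the last square of $\cF$ has upper diagonal $\bar b^*$ and horizontal sides $\bar r^*$.

Let $r_0=r^*,r_1,\dots,r_{n+1}=\bar r^*$ be the horizontal sides of the successive squares of $\cF$. By \eqref{eq:angles}, the blue angles of these squares are
\begin{gather*}
2u(r_0)-u(r_1)+u(b^*),\\
2u(r_j)-u(r_{j-1})-u(r_{j+1}) \quad (1 \leq j \leq n),\\
2u(r_{n+1})-u(r_n)+u(\bar b^*).
\end{gather*}
Their sum is $u(b^*)+u(\bar b^*)+u(r^*)+u(\bar r^*)$. Together with \eqref{eq:three}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
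The assertions about $d_{\max}$ and $e_{\max}$ are Lemma \ref{lem:degrees}.

We next check that $\Sigma$ has a single puncture. Each $X_i$ has its left side glued to its right side. So the two ends of each horizontal side of $A_1,\dots,A_n$ lie at the same puncture. It follows that the two lower corners of $B_{n+1}$ coincide, as do its two upper corners, and that these account for all corners of the $A_i$ and $X_i$. Likewise, the $Y_i$ identify the two left corners of $B_{n+1}$, and every corner of a $B_i$ or $Y_i$ is a corner of $B_{n+1}$. So there is one puncture, and $M$ has one cusp.

The involution $\Phi$ preserves the orientation of $M$, hence that of the torus $\bdy\overline M$. It sends the boundary class of the fiber to its negative. So its action on $H_1(\bdy \overline M;\RR)$ has determinant $1$ and an eigenvalue $-1$. Both eigenvalues are therefore $-1$, and no nonzero class in $H^1(\bdy \overline M;\RR)$ is invariant.

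Now let $(\theta)$ be any positive angle structure on $\tau_d$, with smallest angle $m$. Its average $(\theta')$ with its image under $\Phi$ also has all angles at least $m$. Since $\Phi$ preserves $(\theta')$ and the orientation of $\bdy \overline M$, the class $h_{\theta'}$ is invariant, hence zero. By Lemma \ref{lem:holonomy}, $(\theta')=(\theta^u)$ for some $u$, so it satisfies \eqref{eq:identity}. The left side of that identity has
$$1+n^2+n^2+(n+2)=2d^2-7d+9$$
terms, each at least $m$. Hence $m \leq \pi/(2d^2-7d+9)$.

Finally, for $\tau_d$ both $d_{\max}$ and $e_{\max}-3$ lie between $d$ and $d+2$. Letting $d \to \infty$ shows that $\pi/2$ cannot be increased in either bound of \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{agol}
Ian Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Topology and geometry in dimension three, Contemp. Math., vol. 560, Amer. Math. Soc., 2011, pp.~1--17.

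\bibitem{du}
Vincent Delecroix and Corinna Ulcigrai, \emph{Diagonal changes for surfaces in hyperelliptic components: a geometric natural extension of Ferenczi--Zamboni moves}, arXiv:1310.1052.

\bibitem{survey}
David Futer and Fran\c{c}ois Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Interactions between hyperbolic geometry, quantum topology and number theory, Contemp. Math., vol. 541, Amer. Math. Soc., 2011, pp.~159--182.

\bibitem{fg}
David Futer and Fran\c{c}ois Gu\'eritaud, \emph{Explicit angle structures for veering triangulations}, Algebr. Geom. Topol. \textbf{13} (2013), no.~1, 205--235; arXiv:1012.5134.

\bibitem{gueritaud}
Fran\c{c}ois Gu\'eritaud, with an appendix by David Futer, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, Geom. Topol. \textbf{10} (2006), 1239--1284.

\bibitem{hrst}
Craig D. Hodgson, J. Hyam Rubinstein, Henry Segerman, and Stephan Tillmann, \emph{Veering triangulations admit strict angle structures}, Geom. Topol. \textbf{15} (2011), 2073--2089.

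\bibitem{lackenby}
Marc Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), no.~2, 243--282.

\bibitem{ss}
Saul Schleimer and Henry Segerman, \emph{From veering triangulations to dynamic pairs}, arXiv:2305.08799.

\end{thebibliography}

\end{document}
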